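\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Sep}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}

\title{\sc Wilf Classes in the Separable Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two patterns are Wilf-equivalent in a set of permutations if equally many members of each length avoid them. We study this relation in the separable permutations, counting each permutation with weight $u^d$, where $d$ is the number of its separable one-point extensions. For every positive $u\neq1$ we classify all patterns: two are equivalent exactly when their decomposition trees differ by reversing the order of the children at some nodes. In the unweighted case $u=1$ these reversals still preserve equivalence, and we prove that they generate the whole Wilf class of every pattern whose tree is binary.
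\end{abstract}

\section{Introduction}

A permutation $\pi$ \emph{contains} a pattern $\sigma$, written $\sigma\prec\pi$, if some subsequence of $\pi$ has the same relative order as $\sigma$. Otherwise $\pi$ \emph{avoids} $\sigma$. The \emph{sum} $\sigma\oplus\tau$ places the plot of $\tau$ above and to the right of the plot of $\sigma$, and the \emph{skew sum} $\sigma\ominus\tau$ places it below and to the right. A permutation is \emph{separable} if it can be built from copies of $1$ with these two operations. We write $\Sep$ for the set of separable permutations and $\Sep_n$ for those of length $n$. All patterns in this paper are separable.

For $\pi\in\Sep_n$, let $d(\pi)$ be the number of members of $\Sep_{n+1}$ that contain $\pi$. This is the up-degree of $\pi$ in the poset $(\Sep,\prec)$. For example, $d(123)=10$ and $d(132)=8$.

\begin{definition}
Let $u>0$. The patterns $\sigma$ and $\tau$ are \emph{$u$-Wilf-equivalent} if, for every $n$,
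\[
\sum_{\substack{\pi\in\Sep_n\\ \pi\text{ avoids }\sigma}}u^{d(\pi)}
=\sum_{\substack{\pi\in\Sep_n\\ \pi\text{ avoids }\tau}}u^{d(\pi)}.
\]
\end{definition}

For $u=1$ this is ordinary \emph{Wilf-equivalence} in $\Sep$. Requiring equality for all $u$ refines Wilf-equivalence by the statistic $d$, in the sense of Sagan and Savage~\cite{SS}. We shall assume equality at only one value of $u$, so that each pattern is still represented by a single sequence of numbers.

Two patterns are \emph{equipopular} in a class if they have the same total number of occurrences at each length. Rudolph~\cite{Rud} and Chua and Sankar~\cite{CS} classified the equipopular patterns among the $132$-avoiding permutations, and Albert, Homberger, and Pantone~\cite{AHP} did so in $\Sep$. The corresponding problem for avoidance has proved harder. Albert and Bouvel~\cite{AB} found moves that preserve Wilf-equivalence among the $132$-avoiding permutations and conjectured that there are no further equivalences. Albert and Li~\cite{AL} treated the classes with two basis elements of length three, and Albert, Jel\'inek, and Opler~\cite{AJO} produced many equivalences in sum-closed classes. As the last three authors point out, the difficulty lies in ruling out accidental coincidences between generating functions. The subclasses of $\Sep$ have algebraic generating functions~\cite{AA,AAV}, but we know of no earlier classification of their coincidences.

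This paper rules out such coincidences in $\Sep$. In Section~\ref{sec:equiv} we show that reversing the children of any node in the decomposition tree of a pattern preserves $u$-Wilf-equivalence for all $u$. In Section~\ref{sec:nonequiv} we prove the converse for all patterns and every positive $u\ne1$ (Theorem~\ref{thm:main}). In Section~\ref{sec:one} we prove the converse at $u=1$ whenever one of the two patterns has a binary tree (Theorem~\ref{thm:binary}). This determines exponentially many ordinary Wilf classes exactly. The converse at $u=1$ for the remaining patterns is not proved here.

\section{The Separable Permutations}

A separable permutation other than $1$ is either a sum of $m\ge2$ sum indecomposable permutations or a skew sum of $m\geq 2$ skew indecomposable ones, in a unique way. Iterating this gives its \emph{decomposition tree}. This is a rooted plane tree whose leaves are the entries, and whose internal nodes have at least two children and carry alternating signs $\oplus$ and $\ominus$.

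Taking complements changes every sign and will affect none of our counts. We therefore discard the signs and use the word \emph{tree} for the underlying plane tree. The \emph{size} $|v|$ of a tree is its number of leaves. We write $v=(a_1,\dots,a_m)$ if the subtrees below the root are $a_1,\dots,a_m$. These are the \emph{children} of $v$, and $a_1$ and $a_m$ are its \emph{ends}.

\begin{definition}
A \emph{flip} reverses the order of the children of one node and leaves each of those children unchanged. We write $v\approx v'$ if $v'$ can be obtained from $v$ by flips, and $\sigma\approx\tau$ if the trees of $\sigma$ and $\tau$ are so related.
\end{definition}

Thus $(a_1,\dots,a_m)\approx(b_1,\dots,b_{m'})$ if and only if $m=m'$ and either $a_i\approx b_i$ for all $i$, or $a_i\approx b_{m+1-i}$ for all $i$. Flips account for all eight symmetries of a pattern, and for more. For instance,
\[
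15243=1\oplus(1\ominus(1\oplus21))\quad\text{and}\quad 15324=1\oplus(1\ominus(21\oplus1))
\]
differ by a flip but are not symmetries of one another.

If the internal nodes of the tree of $\pi\in\Sep_n$ have $\lambda_1+1,\dots,\lambda_r+1$ children, then the partition $\lambda$ of $n-1$ is the \emph{signature} of $\pi$. Let $\nu_\pi(\Sep_N)$ be the total number of occurrences of $\pi$ in $\Sep_N$, let $P_\pi=\sum_N\nu_\pi(\Sep_N)t^N$, and let $I(k)=12\cdots k$. It is shown in~\cite{AHP} that two patterns are equipopular in $\Sep$ if and only if they have the same signature, and that
\begin{equation}\label{eq:pop}
P_\pi=P_{I(\lambda_1+1)}\cdots P_{I(\lambda_r+1)}\big/P_1^{\,r-1}.
\end{equation}
We use this to compute $d$.

\begin{lemma}\label{lem:d}
If $\pi\in\Sep_n$ has signature $\lambda$, then $d(\pi)=2n+\sum_i\lambda_i^2$.
\end{lemma}

\begin{proof}
There are $(n+1)^2$ sites at which a new entry can be inserted into $\pi$, and $\nu_\pi(\Sep_{n+1})$ counts those that give a separable permutation. For an increasing permutation every site does so. Comparing coefficients of $t^{n+1}$ in \eqref{eq:pop} gives
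\[
\nu_\pi(\Sep_{n+1})=\sum_i(\lambda_i+2)^2-4(r-1)=4n+\sum_i\lambda_i^2.
\]
Now join two sites if they are diagonally opposite corners of an entry of $\pi$. Joined sites give the same permutation, and it is separable, because it arises by replacing that entry with $12$ or $21$. The $2n$ edges form disjoint straight paths, so the graph on the sites has $n^2+1$ components. Every permutation of length $n$ lies in exactly $n^2+1$ permutations of length $n+1$~\cite{Pratt}, so different components give different permutations. Hence $d(\pi)=\nu_\pi(\Sep_{n+1})-2n$.
\end{proof}

Let $w_2,w_3,\dots$ be indeterminates. Give $\pi$ the weight $\omega(\pi)=\prod_i w_{\lambda_i+1}$, and put
\[
\varphi(y)=\sum_{k\ge2}w_ky^k.
\]
By Lemma~\ref{lem:d}, the substitution
\begin{equation}\label{eq:spec}
w_k=u^{(k-1)^2}
\end{equation}
turns $\omega(\pi)$ into $u^{d(\pi)-2|\pi|}$.

\section{Equivalent Patterns}\label{sec:equiv}

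In this section we derive a recursion for the permutations avoiding a pattern, and deduce that flips preserve their generating function. The method, greedy matching together with the replacement of a block by a symmetric copy, is that of~\cite{AB,AJO}. All generating functions count a nonempty permutation $\pi$ by $\omega(\pi)t^{|\pi|}$.

\subsection{Counting the Avoiders}

Let $v$ be a tree with $|v|\geq2$, and let $\sigma$ be the sum decomposable pattern with tree $v$. Let $X_v$ count the skew indecomposable members of $\Sep$ that avoid $\sigma$, and let $Y_v$ count the sum indecomposable ones. For the one-leaf tree put $X_v=0$. By complementation, if $\alpha$ is any \emph{sum indecomposable} pattern with tree $a$, then $X_a$ counts the \emph{sum indecomposable} permutations avoiding $\alpha$.

For $v=(a_1,\dots,a_m)$ put
\[
x_i=y_{ii}=X_{a_i},\qquad y_{ij}=Y_{(a_i,\dots,a_j)}\quad(i<j).
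\]
Let $M_v$ be the upper triangular $m\times m$ matrix with diagonal entries $M_{ii}=x_i$ and with $M_{ij}=y_{ij}-y_{i,j-1}$ for $i<j$. Let $\Phi_v$ be the sum of the first row of $\varphi(M_v)$.

\begin{lemma}\label{lem:rec}
We have $Y_v=t+\varphi(X_v)$ and $X_v=t+\Phi_v$.
\end{lemma}

\begin{proof}
Write $\sigma=\alpha_1\oplus\dots\oplus\alpha_m$ with each $\alpha_i$ sum indecomposable. A skew sum avoids $\sigma$ if and only if each of its components does. This gives the first equation.

Next consider a sum of $k\ge2$ sum indecomposable components. In any occurrence of $\sigma$, each $\alpha_i$ lies within a single component. We can therefore test for $\sigma$ by reading the components from left to right and matching as many $\alpha_i$ as possible in each. Say that we are in state $i$ when $\alpha_i$ is the first summand not yet matched. A component takes us from state $i$ to state $j\le m$ when it contains $\alpha_i\oplus\dots\oplus\alpha_{j-1}$ and avoids $\alpha_i\oplus\dots\oplus\alpha_j$. Such components are counted by $M_{ij}$. The avoiders with $k$ components are thus counted by $w_k$ times the sum of the first row of $M_v^k$.
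\end{proof}

The generating function of all avoiders is
\begin{equation}\label{eq:total}
X_v+Y_v-t=X_v+\varphi(X_v).
\end{equation}
The map $X\mapsto X+\varphi(X)$ is injective on series without constant term. Hence \emph{two patterns are $u$-Wilf-equivalent if and only if their series $X$ agree after the substitution} \eqref{eq:spec}.

We will need to know how $\Phi_v$ depends on its arguments. Write $\varphi[z_0,\dots,z_r]$ for the divided difference of $\varphi$. It is the sum over $k$ of $w_k$ times the sum of all monomials of degree $k-r$ in $z_0,\dots,z_r$. In particular
\begin{equation}\label{eq:dd}
\varphi[z_0,z_1]-\varphi[z_0,z_2]=(z_1-z_2)\,\varphi[z_0,z_1,z_2],
\end{equation}
and the last factor has constant term $w_2$.

\begin{lemma}\label{lem:partials}
Regard $\Phi_v$ as a function of independent variables $x_i$ and $y_{ij}$, $i<j$. It is affine in $y_{1m}$, with coefficient
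\[
\mu_v=\varphi[x_1,x_m].
\]
If $m\ge3$, its partial derivatives with respect to $y_{1,m-1}$ and $y_{2m}$ are, respectively,
\[
A_v=(y_{m-1,m}-x_m)\,\varphi[x_1,x_{m-1},x_m],\qquad
B_v=(y_{12}-x_1)\,\varphi[x_1,x_2,x_m].
\]
As series in $t$, both $A_v$ and $B_v$ are nonzero and have nonnegative coefficients.
\end{lemma}

\begin{proof}
Grouping the terms of $M_v^k$ by the set of states visited gives
\[
\Phi_v=\sum_{1=i_0<\dots<i_r\le m}M_{i_0i_1}\cdots M_{i_{r-1}i_r}\,\varphi[x_{i_0},\dots,x_{i_r}].
\]
The variable $y_{1m}$ occurs only in $M_{1m}$, and $y_{2m}$ occurs only in $M_{2m}$. This gives $\mu_v$ and $B_v$. The variable $y_{1,m-1}$ occurs in $M_{1,m-1}$ and, negated, in $M_{1m}$. Its partial derivative is
\[
\varphi[x_1,x_{m-1}]+M_{m-1,m}\,\varphi[x_1,x_{m-1},x_m]-\varphi[x_1,x_m],
\]
which equals $A_v$ by \eqref{eq:dd}. Finally, $y_{12}-x_1$ counts the sum indecomposable permutations that contain $\alpha_1$ and avoid $\alpha_1\oplus\alpha_2$, and $\alpha_1$ is one of them. The same reasoning applies to $y_{m-1,m}-x_m$.
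\end{proof}

\subsection{Preserving Equivalence}

\begin{theorem}\label{thm:flip}
If $v\approx v'$, then $X_v=X_{v'}$. Patterns that differ by flips are therefore $u$-Wilf-equivalent for every $u$.
\end{theorem}

\begin{proof}
We first check, by induction on $m$, that $X_{(a_1,\dots,a_m)}$ depends only on the sequence $X_{a_1},\dots,X_{a_m}$. By induction this sequence determines every $y_{ij}$ other than $y_{1m}$. Lemmas~\ref{lem:rec} and~\ref{lem:partials} then give an equation $X_v=C+\mu_v\varphi(X_v)$ in which $C$ and $\mu_v$ are known. This equation determines the coefficients of $X_v$ one at a time.

Let $v^*$ be the mirror image of $v$. The reverse-complement symmetry mirrors trees and preserves weights and signs, so $X_{v^*}=X_v$ for every tree. It follows that
\[
X_{(a_1,\dots,a_m)}=X_{(a_m^*,\dots,a_1^*)}=X_{(a_m,\dots,a_1)}.
\]
A flip at the root thus preserves $X$. By the first paragraph, so does a flip at any other node.
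\end{proof}

Let $T(z)$ count the classes of $\approx$ by size. A class other than the leaf is a word of at least two classes, read up to reversal. Averaging the number of words and the number of palindromes gives
\begin{equation}\label{eq:T}
T(z)=z+\frac12\left(\frac{T(z)^2}{1-T(z)}+\frac{(1+T(z))\,T(z^2)}{1-T(z^2)}\right).
\end{equation}
The coefficients begin $1,1,2,6,17,57,191$. The standard analysis of such equations~\cite[Chapter VII]{FS} gives a growth rate of approximately $4.40$. The growth rate of $\Sep$ is $3+2\sqrt2\approx5.83$.

\section{Non-Equivalent Patterns}\label{sec:nonequiv}

Throughout this section we fix $u>0$ with $u\neq1$, and put $\F=\mathbb{Q}(u)$. The proof has two parts. We first show that an identity between our series at the single point \eqref{eq:spec} can be differentiated with respect to the weights. We then use the derivatives to recover the tree.

\subsection{Differentiating Generating Functions}

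From now on every series is evaluated at \eqref{eq:spec}, with derivatives taken before evaluation. For a polynomial $\psi(y)=\sum_{k\ge2}\psi_ky^k$ with coefficients in the field $\F((t))$, put
\[
\partial_\psi Z=\sum_k\psi_k\frac{\partial Z}{\partial w_k}.
\]
This is the derivative of $Z$ when $\varphi$ is perturbed in the direction $\psi$. By Lemma~\ref{lem:rec} and the chain rule,
\begin{align}
\partial_\psi Y_v&=\psi(X_v)+\varphi'(X_v)\,\partial_\psi X_v,\label{eq:dY}\\
\partial_\psi X_v&=\sum_j\psi(M_v)_{1j}+\sum_i\frac{\partial\Phi_v}{\partial x_i}\,\partial_\psi x_i+\sum_{i<j}\frac{\partial\Phi_v}{\partial y_{ij}}\,\partial_\psi y_{ij}.\label{eq:dX}
\end{align}

\begin{definition}
A \emph{part} of a tree $v$ is a tree $(b_1,\dots,b_r)$ formed by $r\geq2$ consecutive children of some node of $v$. A part is \emph{proper} if it is smaller than $v$.
\end{definition}

For every part $p$ we have $X_p=t+O(t^2)$. The series
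\[
\eta_p=\frac1{1-\mu_p\varphi'(X_p)}
\]
has the form $1+O(t)$.

\begin{lemma}\label{lem:local}
Let $2\le|v|\le n$. Suppose that $\psi$ vanishes to order at least $n$ at $0$ and at $X_p$ for every proper part $p$ of $v$. Then
\[
\partial_\psi Y_v=\eta_v\,\psi(X_v)\qquad\text{and}\qquad\partial_\psi X_v=\mu_v\eta_v\,\psi(X_v).
\]
\end{lemma}

\begin{proof}
By induction on size, $\partial_\psi X_p=\partial_\psi Y_p=0$ for every proper part $p$. The matrix $M_v$ has at most $n$ rows, and each diagonal entry is $0$ or such a series $X_p$. Its characteristic polynomial therefore divides $\psi$, so $\psi(M_v)=0$. Equation \eqref{eq:dX} reduces to $\partial_\psi X_v=\mu_v\partial_\psi Y_v$. Combining this with \eqref{eq:dY} proves the lemma.
\end{proof}

The next lemma is the only place where we use $u\ne1$. It rests on the principle, found in the work of Bender~\cite{Ben} and developed by Borinsky~\cite{Bor}, that the coefficient asymptotics of rapidly divergent series obey a chain rule. Our series need not diverge over the reals, but they can be studied in another absolute value.

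\begin{lemma}\label{lem:rigid}
Let $2\le |v|,|v'|\le n$, and let $Z$ be either $X_v-X_{v'}$ or $\mu_v-\mu_{v'}$. If $Z$ vanishes at \eqref{eq:spec}, then $\partial_\psi Z=0$ for every $\psi$ divisible by $y^n$.
\end{lemma}

\begin{proof}
Let $Z_k$ be $\partial Z/\partial w_k$ evaluated at \eqref{eq:spec}. We must show that $Z_k=0$ for all $k\geq n$.

Let $\xi$ range over the distinct series $X_p$, where $p$ is a part of $v$ or $v'$. By Lemma~\ref{lem:local}, $\partial_\psi Z=0$ whenever $\psi$ is a multiple of $y^n\prod_\xi(y-\xi)^n$. For $\mu_v$ we also use the fact that $\psi[x_1,x_m]=0$ for such $\psi$, and likewise for $\mu_{v'}$. The sequence $(Z_k)_{k\ge n}$ therefore satisfies a linear recurrence with characteristic roots $\xi$, and so
\[
Z_k=\sum_\xi f_\xi(k)\,\xi^k\qquad(k\ge n)
\]
for some polynomials $f_\xi$ over $\F((t))$. Each $\xi$ is $t+O(t^2)$. Hence for every integer $j$ there is a polynomial $g_j$ over $\F$ with
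\[
[t^{k+j}]Z_k=g_j(k)\qquad(k\geq n).
\]
Since $Z_k=O(t^{k-1})$, we have $g_j=0$ for $j<-1$. It suffices to prove that every $g_j$ is zero.

There is an absolute value on $\F$, either $p$-adic or induced by an embedding into $\mathbb{C}$, for which $|u|>1$. If $u$ is transcendental, we send it to a transcendental number greater than $1$. If $u$ is algebraic, we use Kronecker's theorem: a nonzero algebraic number with all absolute values at most $1$ is a root of unity. Fix such an absolute value.

Before evaluation, $[t^N]Z$ is an integer combination of monomials $\prod_i w_{\lambda_i+1}$ with $\sum_i\lambda_i\le N$. The ordinary absolute values of its coefficients sum to at most $C^N$ for a constant $C$. Indeed, when all $w_k=1$, the series $X_v$ and $\mu_v$ are dominated by the square of the generating function of $\Sep$ with the empty permutation included.

Fix $J$ and let $N$ be large. A monomial of $[t^N]Z$ has at most one factor $w_k$ with $k\ge N-J$, counted with multiplicity. The monomials having the factor $w_k$ contribute exactly $w_k\,[t^N]Z_k$. In every other monomial all $\lambda_i$ are less than $N-J$, so $\sum_i\lambda_i^2\le N(N-J)$. Evaluating at \eqref{eq:spec}, we obtain
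\begin{equation}\label{eq:asym}
0=\sum_{j=-1}^{J}u^{(N-j-1)^2}g_j(N-j)+O\bigl(C^N|u|^{N(N-J)}\bigr).
\end{equation}
Suppose that $j$ is least with $g_j\neq0$. Take $J>j$ so large that $C|u|^{2j+2-J}<1$, and divide \eqref{eq:asym} by $u^{(N-j-1)^2}$. The later terms of the sum become $O(N^{O(1)}|u|^{-2N})$, and the error becomes $O\bigl((C|u|^{2j+2-J})^N\bigr)$. Hence $g_j(N)\to0$ as $N\to\infty$. This is impossible, because some iterated difference of $g_j$ is a nonzero constant.
\end{proof}

\subsection{Identifying the Tree}

We now prove that $X_v=X_{v'}$ implies $v\approx v'$. The series $X_v$ determines $|v|$, since it first differs from the generating function of all skew indecomposable members of $\Sep$ at $t^{|v|}$. We argue by induction on the common size $n$, the cases $n\le2$ being trivial. Throughout this subsection, assume that
\[
X_v=X_{v'},\qquad |v|=|v'|=n\ge3,
\]
and that trees of size less than $n$ have the same series $X$ only if they are related by flips.

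For each part $p$ of $v$ or $v'$, use Hermite interpolation to choose a polynomial $\psi_p$ over $\F((t))$ such that
\begin{itemize}
\item $\psi_p(X_p)=1$ and $\psi_p'(X_p)=1/t$, and
\item $\psi_p$ vanishes to order at least $n$ at $0$, and at $X_q$ for every part $q$ of $v$ or $v'$ with $X_q\ne X_p$.
\end{itemize}
Write $\partial_p$ for $\partial_{\psi_p}$. For any part $q$ of $v$ or $v'$, Lemma~\ref{lem:local} gives
\begin{align}
\partial_pX_q&=0,& \partial_pY_q&=0&&\text{if no part of $q$ has the series $X_p$},\label{eq:zero}\\
\partial_pX_q&=\mu_q\eta_q,& \partial_pY_q&=\eta_q&&\text{if $X_q=X_p$}.\label{eq:one}
\end{align}

\begin{lemma}\label{lem:ends}
The trees $v$ and $v'$ have the same unordered pair of ends, up to $\approx$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:rigid} gives $\partial_vX_v=\partial_vX_{v'}$. By \eqref{eq:one}, this says
\[
\frac{\mu_v}{1-\mu_v\varphi'(X_v)}=\frac{\mu_{v'}}{1-\mu_{v'}\varphi'(X_v)},
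\]
so $\mu_v=\mu_{v'}$.

Let $a,c$ be the ends of $v$, and let $a',c'$ be those of $v'$. We may assume that $c$ is a largest of the four, and that it is not a leaf. By \eqref{eq:zero} and \eqref{eq:one}, both $\partial_cX_a$ and $\partial_cX_c$ lie in $\F[[t]]$. Hence
\[
\partial_c\mu_v\in\psi_c[X_a,X_c]+\F[[t]].
\]
The divided difference $\psi_c[X_a,X_c]$ equals $1/t$ if $X_a=X_c$, and $1/(X_c-X_a)$ otherwise. In both cases it has a pole at $t=0$, so $\partial_c\mu_v\ne0$.

If neither $a'$ nor $c'$ were equivalent to $c$, then \eqref{eq:zero} and the choice of $\psi_c$ would give $\partial_c\mu_{v'}=0$. This contradicts Lemma~\ref{lem:rigid}. We may therefore assume that $c'\approx c$. Now
\[
0=\mu_v-\mu_{v'}=(X_a-X_{a'})\,\varphi[X_a,X_{a'},X_c]
\]
by \eqref{eq:dd}. Thus $X_a=X_{a'}$, and so $a\approx a'$.
\end{proof}

A tree has exactly two children if and only if the sizes of its ends add up to its own size. Lemma~\ref{lem:ends} thus gives $v\approx v'$ if either tree has two children. Assume from now on that both have at least three. For $v=(a_1,\dots,a_m)$, define the two \emph{truncations}
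\[
L=(a_1,\dots,a_{m-1}),\qquad R=(a_2,\dots,a_m),
\]
and define $L'$ and $R'$ from $v'$ in the same way.

\begin{lemma}\label{lem:trunc}
If a truncation $p$ of $v$ is larger than every child of $v$, then $p$ is equivalent to a part of $v'$. The same holds with $v$ and $v'$ exchanged.
\end{lemma}

\begin{proof}
A proper part of $v$ other than $L$ and $R$ is either a part of a child or a run of fewer than $m-1$ children of the root. In the first case it is smaller than $p$, and in the second it has fewer children than $p$. It is therefore not equivalent to $p$.

By \eqref{eq:zero}, $\partial_p$ annihilates every $x_i$, and every $y_{ij}$ other than $y_{1,m-1}$, $y_{2m}$ and $y_{1m}$. Also $\psi_p(M_v)=0$ and $\psi_p(X_v)=0$. Equations \eqref{eq:dY} and \eqref{eq:dX} give
\[
\partial_pX_v=\eta_v\,\bigl(A_v\,\partial_pY_L+B_v\,\partial_pY_R\bigr).
\]
Each of $\partial_pY_L$ and $\partial_pY_R$ is either $0$ or $1+O(t)$, and at least one is nonzero. By Lemma~\ref{lem:partials}, the lowest term on the right has a positive coefficient. Lemma~\ref{lem:rigid} now gives $\partial_pX_{v'}=\partial_pX_v\ne0$. By \eqref{eq:zero}, some part of $v'$ has the series $X_p$, and so is equivalent to $p$.
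\end{proof}

\begin{lemma}\label{lem:word}
We have $v\approx v'$.
\end{lemma}

\begin{proof}
The largest proper parts of $v$ are truncations, and they are larger than every child. The same is true of $v'$. By Lemma~\ref{lem:trunc}, the two trees have the same largest proper parts up to $\approx$. After flipping the roots if necessary, we may assume that $R\approx R'$.

Now regard children as letters, identifying those that are equivalent. Write $v=(a,r_1,\dots,r_\ell)$ with $\ell\ge2$. Then $v'$ is $(a',r_1,\dots,r_\ell)$ or $(a',r_\ell,\dots,r_1)$, where $|a'|=|a|$. In the first case Lemma~\ref{lem:ends} gives $a=a'$, and we are done.

In the second case we may assume that $r_1\cdots r_\ell$ is not a palindrome, and we seek a contradiction. Lemma~\ref{lem:ends} says that $\{a,r_\ell\}=\{a',r_1\}$ as multisets, so $|r_1|=|r_\ell|$. Both
\[
L=(a,r_1,\dots,r_{\ell-1})\quad\text{and}\quad L'=(a',r_\ell,\dots,r_2)
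\]
are then larger than every child of $v$ and of $v'$. By Lemma~\ref{lem:trunc}, $L$ is equivalent to a part of $v'$. That part cannot lie within a child, and it has $\ell$ children, so $L\approx L'$ or $L\approx R$. Similarly, $L'\approx L$ or $L'\approx R$. In every case $L\approx L'$.

If $L$ and $L'$ agree letter by letter, then $r_1\cdots r_\ell$ is a palindrome. Hence $L$ is the reversal of $L'$, which means that
\[
a=r_2,\qquad r_i=r_{i+2}\quad(1\le i\le \ell-2),\qquad r_{\ell-1}=a'.
\]
If $\ell$ is odd, the word $r_1\cdots r_\ell$ is again a palindrome. If $\ell$ is even, then $r_\ell=a$ and $r_1=a'$. The equality of the ends now reads $\{a,a\}=\{a',a'\}$. All the $r_i$ are therefore equal, which is the final contradiction.
\end{proof}

This completes the induction. Together with Theorem~\ref{thm:flip}, it gives the classification.

\begin{theorem}\label{thm:main}
Let $u>0$ with $u\neq1$. Two separable patterns are $u$-Wilf-equivalent if and only if their trees differ by flips. The number of equivalence classes of patterns of length $n$ is the coefficient of $z^n$ in the series $T(z)$ defined by \eqref{eq:T}.
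\end{theorem}

\begin{corollary}
For separable patterns $\sigma$ and $\tau$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\sigma\approx\tau$.
\item[(b)] Every equipopularity class of $\Sep$ contains as many avoiders of $\sigma$ as of $\tau$.
\item[(c)] At each length, $d$ has the same distribution on the avoiders of $\sigma$ as on the avoiders of $\tau$.
\end{enumerate}
\end{corollary}

\begin{proof}
The weight $\omega$ records the signature, so (a) implies (b) by Theorem~\ref{thm:flip} and \eqref{eq:total}. Lemma~\ref{lem:d} shows that (b) implies (c). Theorem~\ref{thm:main} with $u=2$ shows that (c) implies (a).
\end{proof}

\section{The Unweighted Case}\label{sec:one}

We now take $u=1$, so that every $w_k=1$ and Lemma~\ref{lem:rigid} is unavailable. The generating functions are algebraic, and we replace differentiation by continuation along a real algebraic curve. Call a tree \emph{binary} if each of its internal nodes has two children.

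Put $H_v=1-X_v$. By \eqref{eq:total}, $1/H_v$ counts all the avoiders, including the empty permutation. Let $1/h=\bigl(3-t-\sqrt{1-6t+t^2}\bigr)/2$ be the corresponding series for all of $\Sep$. The roots of
\[
Q(y)=2y^2+(t-3)y+1
\]
are $h$ and $1/(2h)$. For every tree $v$ it follows that
\begin{equation}\label{eq:delta}
\delta_v:=H_v-h=t^{|v|}(1+O(t))\qquad\text{and}\qquad Q(H_v)=t^{|v|}(1+O(t)).
\end{equation}

For $v=(a,c)$, Lemma~\ref{lem:rec} reads $X_v=t+\varphi(X_a)+(Y_v-X_a)\varphi[X_a,X_c]$. Substituting $\varphi(y)=y^2/(1-y)$ turns this into
\begin{equation}\label{eq:quad}
(H_a-H_v)(H_c-H_v)=Q(H_v).
\end{equation}
This is a quadratic equation for $H_v$. Its other root $\overline H_v$ has constant term $0$, and
\begin{equation}\label{eq:vieta}
H_v+\overline H_v=3-t-H_a-H_c,\qquad H_v\overline H_v=1-H_aH_c.
\end{equation}
Its discriminant is symmetric in $a$ and $c$, has constant term $1$, and can be written as
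\begin{equation}\label{eq:disc}
D=E^2-4Q(H_c),\qquad\text{where } E=H_a+3H_c+t-3.
\end{equation}
Our aim is to recognize $\overline H_v$ from $H_v$ alone.

Let $K\subset\R((t))$ be a finite extension of $\R(t)$. It is the function field of a smooth projective real curve, whose real points form disjoint circles. The inclusion in $\R((t))$ marks a real point $o$ at which $t$ has a simple zero. The \emph{arc} of $K$ leaves $o$ in the direction of increasing $t$, and stops at the next point where $t$ is $0$ or $\infty$. We call that point the \emph{far end}. It differs from $o$, because $t$ changes sign at $o$. If $K_0\subset K$, the covering map of curves sends the interior of the arc of $K$ into the interior of the arc of $K_0$. It sends the far end of the former to one of the two ends of the latter.

For a binary tree $v$, let $K_v$ be generated over $\R(t)$ by the series $H_p$ of all subtrees $p$ of $v$, including $v$ itself. If $|v|\le2$, then $H_v$ is $1$ or $1-t$, and $K_v=\R(t)$. By \eqref{eq:vieta}, every $H_p$ is integral over $\R[t]$, so it is finite wherever $t$ is.

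\begin{lemma}\label{lem:arc}
Let $v=(a,c)$ be binary with $|v|\ge3$. At the far end of the arc of $K_v$, the function $t$ has a simple zero, and $H_v$ has the expansion $\overline H_v$. Every other generator $H_p$ has its usual expansion there.
\end{lemma}

\begin{proof}
We use induction on $|v|$. Let $I$ be the arc of the compositum $K=K_aK_c$. We first show that $D$ is negative somewhere in the interior of $I$.

If $|a|,|c|\le2$, then $I=[0,\infty]$ and $D$ is $1-4t$ or $(1-t)(1-5t)$, so the claim holds.

Otherwise, by induction, $t$ is bounded on $I$, and so it vanishes at the far end $o'$. The point $o'$ lies above an end of the arc of $K_a$ and above an end of the arc of $K_c$. All the generators of $K$ therefore have power series expansions in $t$ at $o'$. They cannot all have their usual expansions, since $o'\neq o$. Exchanging $a$ and $c$ if necessary, we may assume that $|a|\geq3$ and that $H_a$ has the expansion $\overline H_a$ at $o'$. The expansion of $H_c$ there is $H_c$ or $\overline H_c$.

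The function $Q(H_c)$ is positive on the interior of $I$. Indeed, by \eqref{eq:quad}, a zero of $Q(H_p)$ is also a zero of $Q(H_q)$ for some child $q$ of $p$, and hence eventually a zero of $Q(1)=t$. So $Q(H_c)$ has no zero in the interior, and it is positive near $o$ by \eqref{eq:delta}. By \eqref{eq:disc}, $D$ is therefore negative at any interior zero of $E$. Note that $E(o)=1$.

If $H_c$ has the expansion $\overline H_c$ at $o'$, then $E(o')=-3$, so $E$ has an interior zero. Suppose instead that $H_c$ has its usual expansion, and write $a=(a_1,a_2)$. By \eqref{eq:vieta}, the expansion of $E$ at $o'$ is
\[
3\delta_c-\delta_{a_1}-\delta_{a_2}-\delta_a.
\]
If $\min(|a_1|,|a_2|)<|c|$, then $E$ is negative near $o'$ on $I$, and again it has an interior zero. If not, then $E=O(t^{|c|})$ at $o'$. In that case $D=-4t^{|c|}(1+O(t))$, which is negative near $o'$ on $I$. This proves the claim.

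It follows that $D$ is not a square in $K$, and that $K_v=K(\sqrt D)$ is a quadratic extension. Let $z$ be the first point of $I$ at which $D$ changes sign. Above the segment from $o$ to $z$ there are two real branches, which join above $z$. On the smooth curve they remain disjoint above any earlier zero of $D$, since such a zero has even order. The arc of $K_v$ runs out along one branch and returns along the other. It ends at the second point above $o$, where $H_v$ expands as the other root of \eqref{eq:quad}.
\end{proof}

\begin{theorem}\label{thm:binary}
Let $\sigma$ be a separable pattern whose tree is binary. A separable pattern $\tau$ is Wilf-equivalent to $\sigma$ in $\Sep$ if and only if $\tau\approx\sigma$.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{thm:flip}. For the other, Wilf-equivalent patterns have the same length $n$. Counting avoiders of length $n+1$ shows that they also have the same value of $d$. By Lemma~\ref{lem:d}, that value is $3n-1$ exactly when every part of the signature is $1$. The tree of $\tau$ is therefore binary too.

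It remains to show, by induction on size, that binary trees $v=(a,c)$ and $v'=(a',c')$ with $H_v=H_{v'}$ satisfy $v\approx v'$. We may assume that they have at least three leaves. Let $K_0=\R(t,H_v)$. By Lemma~\ref{lem:arc}, the far end for $K_v$ maps to an end of the arc of $K_0$ at which $H_v$ has the expansion $\overline H_v$. Since $\overline H_v\neq H_v$, this is the far end for $K_0$. The same argument applies to $v'$, with the same field $K_0$ and the same function. Hence $\overline H_v=\overline H_{v'}$.

Now \eqref{eq:vieta} gives $H_a+H_c=H_{a'}+H_{c'}$ and $H_aH_c=H_{a'}H_{c'}$. Thus $\{H_a,H_c\}=\{H_{a'},H_{c'}\}$, and the result follows by induction.
\end{proof}

The ordinary Wilf classes of patterns with binary trees therefore correspond to unordered binary trees. These are counted by the Wedderburn--Etherington numbers, whose growth rate is approximately $2.48$~\cite{FS}.

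\section{Summary and Discussion}

For every positive $u\ne1$, the $u$-Wilf classes of separable patterns are the decomposition trees, without their signs, up to flips. Flips preserve the signature, so this classification refines the equipopularity classification of~\cite{AHP}. There are only as many equipopularity classes as integer partitions, whereas avoidance distinguishes about $4.40^n$ classes of length $n$.

At $u=1$, Theorems~\ref{thm:flip} and~\ref{thm:binary} place the number of Wilf classes between exponentials with bases approximately $2.48$ and $4.40$. We conjecture that flips account for every equivalence here as well. By Theorem~\ref{thm:main}, a counterexample would be a coincidence that holds at $u=1$ and at no other positive value. By Theorem~\ref{thm:binary}, each of its two patterns would have a node with at least three children. At such a node the equation of Lemma~\ref{lem:rec} still has degree at most two in $X_v$, but its coefficients involve all the runs of children, and we do not know how to separate them without varying the weights.

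\begin{thebibliography}{99}

\bibitem{AA} M.~H. Albert and M.~D. Atkinson, Simple permutations and pattern restricted permutations, \emph{Discrete Math.} 300 (2005), 1--15.

\bibitem{AAV} M.~H. Albert, M.~D. Atkinson, and V. Vatter, Subclasses of the separable permutations, \emph{Bull. Lond. Math. Soc.} 43 (2011), 859--870.

\bibitem{AB} M. Albert and M. Bouvel, A general theory of Wilf-equivalence for Catalan structures, \emph{Electron. J. Combin.} 22(4) (2015), P4.45.

\bibitem{AHP} M. Albert, C. Homberger, and J. Pantone, Equipopularity classes in the separable permutations, \emph{Electron. J. Combin.} 22(2) (2015), P2.2.

\bibitem{AJO} M. Albert, V. Jel\'inek, and M. Opler, Wilf collapse in permutation classes, arXiv:1909.13348.

\bibitem{AL} M. Albert and J. Li, Wilf-collapse in permutation classes having two basis elements of size three, arXiv:1710.04107.

\bibitem{Ben} E.~A. Bender, An asymptotic expansion for the coefficients of some formal power series, \emph{J. London Math. Soc.} (2) 9 (1975), 451--458.

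\bibitem{Bor} M. Borinsky, Generating asymptotics for factorially divergent sequences, \emph{Electron. J. Combin.} 25(4) (2018), P4.1.

\bibitem{CS} L. Chua and K.~R. Sankar, Equipopularity classes of 132-avoiding permutations, \emph{Electron. J. Combin.} 21(1) (2014), P1.59.

\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{Pratt} V.~R. Pratt, Computing permutations with double-ended queues, parallel stacks and parallel queues, \emph{Proc. 5th ACM Symposium on Theory of Computing} (1973), 268--277.

\bibitem{Rud} K. Rudolph, Pattern popularity in 132-avoiding permutations, \emph{Electron. J. Combin.} 20(1) (2013), P8.

\bibitem{SS} B.~E. Sagan and C.~D. Savage, Mahonian pairs, \emph{J. Combin. Theory Ser. A} 119 (2012), 526--545.

\end{thebibliography}

\end{document}
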